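\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathsf{E}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arcosh}{arcosh}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The critical modulus]{The critical modulus for energy-minimal diffeomorphisms between doubly connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

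\begin{abstract}
Iwaniec, Koh, Kovalev and Onninen proved that the Dirichlet energy has a minimizer among diffeomorphisms $\Omega\to\Omega^*$ of bounded doubly connected domains when $\Mod\Omega\le\Mod\Omega^*$. We replace this sufficient condition by a necessary and sufficient one.

\smallskip
{\it A minimizer exists if and only if $\Mod\Omega$ is at most the largest conformal modulus of a minimal graph over $\Omega^*$ with horizontal boundary components.}

\smallskip
No regularity of $\Omega^*$ is assumed. Under an exterior disk condition we deduce an explicit criterion that is strictly weaker than the earlier one and is exact for circular annuli. We determine which piecewise smooth targets and which convex rings allow $\Mod\Omega>\Mod\Omega^*$. Two conjectures of the same authors are disproved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ and $\Omega^*$ be bounded domains in $\C$. All homeomorphisms below are onto and sense-preserving. A diffeomorphism $h\colon\Omega\to\Omega^*$ is \emph{energy-minimal} if
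\[
\E[h]=\int_\Omega\abs{Dh}^2
\]
is finite and does not exceed the energy of any other diffeomorphism of $\Omega$ onto $\Omega^*$. Since the boundary values are free, a minimizing sequence may press part of $\Omega$ into $\partial\Omega^*$, and the infimum need not be attained.

For doubly connected domains, Iwaniec, Koh, Kovalev and Onninen~\cite{IKKO} proved that it is attained if
\begin{equation}\label{old}
\Mod\Omega\le\Mod\Omega^*,
\end{equation}
and is not attained if $\Mod\Omega$ is sufficiently large compared with $\Mod\Omega^*$. Here $\Mod$ is the conformal modulus, equal to $\log(R/r)$ for the annulus $A(r,R)=\{r<\abs z<R\}$. Their two conditions leave a gap. For the target $A(r,R)$ the gap is closed by the theorem of Astala, Iwaniec and Martin~\cite{AIM}: a minimizer exists exactly under the Nitsche condition
\begin{equation}\label{nitsche}
R/r\ge\cosh\Mod\Omega .
\end{equation}
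Kalaj~\cite{Ka} extended the existence theorem to targets with a conformal metric, still under~\eqref{old}. Iwaniec and Onninen~\cite{IO} characterized the minimizers among limits of homeomorphisms by their Hopf differentials, and described the cracks that form when injectivity is lost. Kalaj and Lamel~\cite{KL} proved boundary regularity of diffeomorphic minimizers, whose existence is a hypothesis when~\eqref{old} fails. We know of no earlier existence theorem beyond~\eqref{old} for a general class of targets.

Our main result closes the gap for every target.

\begin{theorem}\label{main}
To each bounded doubly connected domain $\Omega^*$ there corresponds a number $\tau^*=\tau^*(\Omega^*)\in[\Mod\Omega^*,\infty]$ with the following property. A bounded doubly connected domain $\Omega$ admits an energy-minimal diffeomorphism onto $\Omega^*$ if and only if
\[
\Mod\Omega\le\tau^* .
\]
The minimizer is unique up to a conformal automorphism of $\Omega$.

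If $\Mod\Omega^*<\infty$, then $\tau^*$ is finite. It is the largest conformal modulus of a minimal graph over $\Omega^*$ that has constant height on each boundary component, the flat graph included.
\end{theorem}

We call $\tau^*$ the \emph{critical modulus}. It can be estimated from the geometry of the target.

\begin{theorem}\label{explicit}
Let $\Omega^*$ be a bounded doubly connected domain, each boundary point of which lies on a closed disk of radius $\rho$ disjoint from $\Omega^*$. Let $d$ be the distance between the boundary components, and put
\[
r_*=\left(\frac{\abs{\Omega^*}}{\pi(e^{2\Mod\Omega^*}-1)}\right)^{1/2},
\qquad q=\frac{\rho}{r_*}\arcosh\Big(1+\frac d\rho\Big).
\]
A bounded doubly connected domain of modulus $\tau$ admits an energy-minimal diffeomorphism onto $\Omega^*$ if $\tau\le q$, and also if $\tau>q$ and
\begin{equation}\label{new}
\Mod\Omega^*\ge\log\Big(\cosh\tau+\sqrt{1-q^2/\tau^2}\,\sinh\tau\Big).
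\end{equation}
\end{theorem}

Setting $q=0$ in~\eqref{new} would give~\eqref{old}. Since $q>0$, the new range is strictly larger for each of these targets. For $\Omega^*=A(r,R)$ and $\rho=r$ we get $r_*=r$ and $q=\arcosh(R/r)$, so Theorem~\ref{explicit} gives the whole range~\eqref{nitsche}.

Some hypothesis on the boundary is needed for such a gain. The following is a consequence of Theorem~\ref{gain} below.

\begin{corollary}\label{piecewise}
Suppose that $\Omega^*$ is bounded by two disjoint piecewise $C^{1,\mu}$ Jordan curves, $0<\mu<1$. Then $\tau^*>\Mod\Omega^*$ if and only if no interior angle of $\Omega^*$ exceeds $\pi$. In particular, for polygonal targets the condition~\eqref{old} is necessary as well as sufficient.
\end{corollary}

It was conjectured in~\cite{IKKO} that $\Mod\Omega^*\ge\log\cosh\Mod\Omega$ is necessary for every target, and that in higher connectivity a homotopy equivalence $\Omega\subset\Omega^*$ is sufficient. Both statements are false, see Theorem~\ref{false}. A different conjecture modeled on radial mappings, concerning quasiconformal harmonic mappings of circular annuli, was recently disproved by Kalaj, Liu and Zhu~\cite{KLZ}.

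The proofs start from the known fact that a minimizer with $\Mod\Omega>\Mod\Omega^*$ lifts to a minimal surface between two horizontal planes~\cite{IKO,KL}; see also~\cite{HR} for circular boundaries. We run this correspondence backwards (\S\ref{catsec}) and use the \emph{height} of the surface as the parameter. Heights can be compared by the maximum principle, however rough $\partial\Omega^*$ may be. An energy inequality then shows that the modulus increases with the height (\S\ref{critsec}). Barriers give the existence results in \S\ref{exsec}, and the obstructions are found in \S\ref{nonsec}. The counterexamples are in \S\ref{conjsec}.

\section{Statements}

Until \S\ref{conjsec}, $\Omega^*$ is a bounded doubly connected domain with inner boundary $\Gamma_0$, outer boundary $\Gamma_1$ and, unless stated otherwise, finite modulus $m$. A \emph{solution} is a $C^2$ solution of the minimal surface equation
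\[
\mathcal Mu:=(1+\abs{\nabla u}^2)\Delta u-\tfrac12\nabla u\cdot\nabla\abs{\nabla u}^2=0 .
\]

\begin{definition}
A height $H>0$ is \emph{admissible} if there is a solution $u_H$ in $\Omega^*$ that tends to $0$ at $\Gamma_0$ and to $H$ at $\Gamma_1$. This solution is unique by the comparison principle. We write $\tau(H)$ for the conformal modulus of its graph in the metric induced from $\R^3$.
\end{definition}

Theorem~\ref{main} has the following more precise form.

\begin{theorem}\label{precise}
A domain of modulus $\tau\in(m,\infty)$ admits an energy-minimal diffeomorphism onto $\Omega^*$ if and only if $\tau=\tau(H)$ for an admissible $H$. If there is no admissible height, put $\tau^*=m$. Otherwise the admissible heights form an interval $(0,H^*]$ with $H^*\le\sqrt{\abs{\Omega^*}/\pi}$, and $H\mapsto\tau(H)$ is an increasing homeomorphism of this interval onto $(m,\tau^*]$, where $\tau^*=\tau(H^*)<\infty$.
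\end{theorem}

Whether $\tau^*>m$ depends on how sharply the complement protrudes into $\Omega^*$. A \emph{convex body} is a compact convex set with interior points.

\begin{definition}
A convex body $K$ is \emph{blunt} if
\begin{equation}\label{blunt}
\sup_{x,L}\int_{\partial K}\frac{\dist(y,L)}{\abs{y-x}^2}\,\abs{dy}<\infty,
\end{equation}
where $x$ ranges over $\partial K$ and $L$ over the supporting lines at $x$.
\end{definition}

This is a uniform Dini condition. It holds if $\partial K$ is $C^{1,\mu}$ and it excludes corners. It also excludes some $C^1$ bodies, such as those with the local profile $\abs X/\log(1/\abs X)$.

\begin{theorem}\label{gain}
\begin{enumerate}[(a)]
\item Suppose there is a blunt body $K$ such that each point of $\partial\Omega^*$ lies on a congruent copy of $K$ disjoint from $\Omega^*$. Then $\tau^*>m$.
\item If $\Omega^*$ contains a circular sector of opening greater than $\pi$ with vertex on $\partial\Omega^*$, then $\tau^*=m$.
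\item If the bounded component of $\C\setminus\Omega^*$ is a convex body $K$ and $\tau^*>m$, then $K$ is blunt.
\end{enumerate}
In particular, if $\Omega^*=D\setminus K$ with $D$ a bounded convex domain and $K\subset D$ a convex body, then $\tau^*>m$ if and only if $K$ is blunt.
\end{theorem}

The last sentence follows from (a) and (c): use $K$ itself along $\Gamma_0$, and copies of $K$ beyond the supporting lines of $D$ along $\Gamma_1$.

The next theorem disproves Conjectures 11.3 and 11.4 of~\cite{IKKO}.

\begin{theorem}\label{false}
\begin{enumerate}[(a)]
\item For every $\tau\in(0,\infty)$ there is an energy-minimal diffeomorphism of $A(1,e^\tau)$ onto a domain $\Omega^*$ bounded by two analytic convex curves, with $\Mod\Omega^*<\log\cosh\tau$.
\item For every $k\ge3$ there are $k$-connected domains $\Omega\subset\Omega^*$ bounded by circles, the inclusion being a homotopy equivalence, that admit no energy-minimal diffeomorphism $\Omega\to\Omega^*$.
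\end{enumerate}
\end{theorem}

\subsection*{Results used}
The energy is invariant under conformal changes of variable in $\Omega$. We therefore replace $A(1,e^\tau)$ by the cylinder
\[
C_\tau=\{\zeta=t+i\theta\colon 0<t<\tau,\ \theta\in\R/2\pi\mathbb Z\},\qquad z=e^\zeta .
\]
Functions on $C_\tau$ are also regarded as periodic functions on a strip. We take the following from~\cite{IKKO}, numbered as in the arXiv version.
\begin{enumerate}[({I}1)]
\item Under~\eqref{old}, with infinite moduli allowed, a minimizer exists and is unique up to a conformal automorphism of $\Omega$ (Theorem 1.1). If $\Mod\Omega=\infty>\Mod\Omega^*$, no homeomorphism has finite energy (Lemma 3.15).
\item An energy-minimal diffeomorphism is harmonic. On a domain bounded by circles, its Hopf differential $h_z\overline{h_{\bar z}}\,dz^2$ extends continuously to the boundary and is real along it. On $C_\tau$ the product $h_\zeta\overline{h_{\bar\zeta}}$ is a real constant (\S1, \S6).
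\item For a diffeomorphism $h\colon C_\tau\to\Omega^*$ with Jacobian $J_h$ (Propositions 5.1 and 5.2),
\[
\int_{C_\tau}\frac{\abs{h_t}^2}{J_h}\ge2\pi m,\qquad
\int_{C_\tau}\frac{\abs{h_\theta}^2}{J_h}\ge\frac{2\pi\tau^2}{m}.
\]
\item There is a continuous function $\EE$ on $(0,\infty)$ with $\EE(\tau)>2\abs{\Omega^*}$ for $\tau\ne m$, such that $\E[h]\ge\EE(\tau)$ for every diffeomorphism $h\colon C_\tau\to\Omega^*$ (the opening of \S7 and Corollary 7.3).
\end{enumerate}
We also use standard properties of $\mathcal M$~\cite[Chapters 10 and 16]{GT}. The comparison principle and the strong maximum principle hold. Bounded families of solutions are precompact in $C^2_{\rm loc}$. The Dirichlet problem in a disk is solvable for continuous data.

\section{Catenoidal mappings}\label{catsec}

Let $0<\tau<\infty$. A harmonic diffeomorphism $h\colon C_\tau\to\Omega^*$ is \emph{catenoidal with parameter} $b>0$ if the end $t=0$ corresponds to $\Gamma_0$ and $h_\zeta\overline{h_{\bar\zeta}}=-b^2/4$. This equation is equivalent to
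\begin{equation}\label{hopf}
\abs{h_\theta}^2=\abs{h_t}^2+b^2,\qquad \re(\overline{h_t}h_\theta)=0,
\end{equation}
which says that the harmonic mapping $(h,bt)$ into $\R^3$ is conformal.

The holomorphic function $h_\zeta$ has no zeros, so on the strip we can write $h_\zeta=\frac b2e^{s+i\alpha}$ with $s+i\alpha$ holomorphic. Then $h_{\bar\zeta}=-\frac b2e^{-s+i\alpha}$, and
\begin{equation}\label{rep}
h_t=b\,e^{i\alpha}\sinh s,\qquad h_\theta=ib\,e^{i\alpha}\cosh s .
\end{equation}
Since $J_h=b^2\sinh s\cosh s$, we have $s>0$. The unit tangent of the positively oriented Jordan curve $h(t,\cdot)$ is $ie^{i\alpha}$, so $\alpha$ increases by $2\pi$ over a period. From $s_t=\alpha_\theta$ it follows that
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}s(t,\theta)\,d\theta=t+a\qquad\text{for a constant }a\ge0 .
\end{equation}

\begin{lemma}\label{jensen}
For a catenoidal mapping,
\begin{align}
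e^m&\le\frac{\cosh(\tau+a)}{\cosh a}=\cosh\tau+\tanh a\,\sinh\tau,\label{modineq}\\
\abs{\Omega^*}&\ge\pi b^2\big(\cosh^2(\tau+a)-\cosh^2a\big).\label{areaineq}
\end{align}
Inequality~\eqref{modineq} is strict unless $s$ depends only on $t$. Moreover,
\begin{equation}\label{conseq}
\tau>m,\qquad \pi(b\tau)^2\le\abs{\Omega^*},\qquad b\cosh a\le r_*,
\end{equation}
with $r_*$ defined as in Theorem~\ref{explicit}.
\end{lemma}

\begin{proof}
By~\eqref{rep}, $\abs{h_t}^2/J_h=\tanh s$, and $\tanh$ is strictly concave on $(0,\infty)$. So (I3), \eqref{mean} and Jensen's inequality on each circle give
\[
m\le\frac1{2\pi}\int_{C_\tau}\tanh s\le\int_0^\tau\tanh(t+a)\,dt .
\]
This is~\eqref{modineq}, with the assertion about strictness. By convexity of $\sinh$ on $(0,\infty)$,
\[
\abs{\Omega^*}=\frac{b^2}2\int_{C_\tau}\sinh2s\ge\pi b^2\int_0^\tau\sinh2(t+a)\,dt,
\]
which is~\eqref{areaineq}. The right side of~\eqref{modineq} is less than $e^\tau$. The bracket in~\eqref{areaineq} is at least $\sinh^2\tau\ge\tau^2$, and by~\eqref{modineq} it is also at least $(e^{2m}-1)\cosh^2a$. This proves~\eqref{conseq}.
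\end{proof}

The next lemma is a form of~\cite[Proposition 10.2]{IKKO} and of the minimality criterion in~\cite{IO}. For catenoidal mappings it has a short direct proof.

\begin{lemma}\label{calib}
A catenoidal mapping $h\colon C_\tau\to\Omega^*$ satisfies $\E[h]\le2\abs{\Omega^*}+2\pi b^2\tau$. For every diffeomorphism $f\colon C_{\tau'}\to\Omega^*$,
\begin{equation}\label{support}
\E[f]\ge\E[h]+2\pi b^2(\tau'-\tau),
\end{equation}
and equality implies that $h^{-1}\circ f$ is conformal. In particular, $h$ is energy-minimal and is the only minimizer up to conformal automorphisms of $C_\tau$.
\end{lemma}

\begin{proof}
Put $\lambda=\abs{h_t}>0$. By~\eqref{hopf}, $\lambda^2\le J_h$ and
\[
\E[h]=2\int_{C_\tau}\lambda^2+2\pi b^2\tau ,
\]
which gives the first claim. Write $\phi=h^{-1}\circ f=(T,\Theta)$. Again by~\eqref{hopf},
\[
\abs{Df}^2=(\lambda\circ\phi)^2\abs{D\phi}^2+b^2\abs{\nabla\Theta}^2
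\ge2(\lambda\circ\phi)^2J_\phi+b^2\Theta_\theta^2 .
\]
The first term on the right integrates to $2\int_{C_\tau}\lambda^2$. Along each circle $\Theta$ changes by $\pm2\pi$, so $\int_0^{2\pi}\Theta_\theta^2\,d\theta\ge2\pi$. This yields~\eqref{support}. Equality forces $\abs{D\phi}^2=2J_\phi$ everywhere.
\end{proof}

\begin{lemma}\label{dictionary}
For $m<\tau<\infty$ the following are equivalent.
\begin{enumerate}[(i)]
\item There is an energy-minimal diffeomorphism $C_\tau\to\Omega^*$.
\item There is a catenoidal mapping $h\colon C_\tau\to\Omega^*$.
\item $\tau=\tau(H)$ for an admissible height $H$.
\end{enumerate}
Every admissible $H$ arises in this way, with $H=b\tau$ and $u_H\circ h=bt$. If $\gamma\subset\Omega^*$ is a smooth Jordan curve separating $\Gamma_0$ from $\Gamma_1$, with outer normal $n$, then
\begin{equation}\label{flux}
2\pi b=\int_\gamma\frac{\nabla u_H\cdot n}{\sqrt{1+\abs{\nabla u_H}^2}}\,\abs{dw}.
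\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be energy-minimal. After composing with $\zeta\mapsto\tau-\zeta$ if necessary, the end $t=0$ corresponds to $\Gamma_0$. By (I2), $h$ is harmonic and $h_\zeta\overline{h_{\bar\zeta}}=c\in\R$. If $c\ge0$, then $h_t\perp h_\theta$ and $\abs{h_\theta}\le\abs{h_t}$. Hence $\abs{h_\theta}^2\le J_h$, and (I3) gives $\tau\le m$, a contradiction. So $h$ is catenoidal. The converse is Lemma~\ref{calib}.

If $h$ is catenoidal, then $(h,bt)$ is a conformal harmonic parametrization of the graph of $u=bt\circ h^{-1}$. Thus $u$ is a solution, $H=b\tau$ is admissible, and $\tau(H)=\tau$.

Conversely, let $H$ be any admissible height. The graph of $u_H$ is a doubly connected Riemann surface on which the three coordinates are harmonic. The third takes values in $(0,H)$ and tends to $0$ and $H$ at the two ends. Neither end is a puncture, since that coordinate would extend harmonically across it and attain an extremum there. So the graph has a conformal parametrization by some $C_\tau$ with $\tau<\infty$. We choose it so that $t=0$ corresponds to $\Gamma_0$ and the horizontal component $h$ preserves orientation. By the maximum principle the third coordinate is $Ht/\tau$. Conformality is then~\eqref{hopf} with $b=H/\tau$. Thus $h$ is catenoidal, and $\tau>m$ by~\eqref{conseq}.

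The vector field in~\eqref{flux} is divergence-free, so we may take $\gamma=h(t,\cdot)$. There $n=e^{i\alpha}$, $\nabla u_H=e^{i\alpha}/\sinh s$ and $\abs{dw}=b\cosh s\,d\theta$. The integrand equals $b\,d\theta$.
\end{proof}

We shall also need to construct mappings from the function $s+i\alpha$.

\begin{lemma}\label{construct}
Let $b>0$ and $0<\tau\le\infty$. Let $s+i\alpha$ be holomorphic for $0<t<\tau$ and increase by $2\pi i$ under $\theta\mapsto\theta+2\pi$. Suppose that $s>0$, $s_t>0$ and
\begin{equation}\label{period}
\int_0^{2\pi}e^{i\alpha}\cosh s\,d\theta=0\qquad\text{for all }t .
\end{equation}
Then~\eqref{rep} defines a harmonic mapping $h$ on $C_\tau$. Each curve $h(t,\cdot)$ bounds a convex body $K_t$ and has outer normal $e^{i\alpha}$. The bodies increase with $t$, and $h$ is a diffeomorphism onto $\bigcup K_t\setminus\bigcap K_t$. On this set $bt\circ h^{-1}$ is a solution.
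\end{lemma}

\begin{proof}
The form $\frac b2\big(e^{s+i\alpha}d\zeta-\overline{e^{-s-i\alpha}d\zeta}\big)$ is closed, and its period vanishes by~\eqref{period}. Its primitive $h$ is harmonic and satisfies~\eqref{rep}, so $J_h>0$. Since $\alpha_\theta=s_t>0$, the tangent of $h(t,\cdot)$ turns monotonically through $2\pi$, and the curve is convex. With $\theta$ regarded as a function of $(t,\alpha)$, the support function of $K_t$ is $p(t,\alpha)=\re(e^{-i\alpha}h)$, and
\[
\partial_tp=\re\big(e^{-i\alpha}(h_t+h_\theta\theta_t)\big)=b\sinh s>0 .
\]
So the curves are disjoint and sweep out the stated set. The last assertion follows from~\eqref{hopf}.
\end{proof}

\section{The critical modulus: Theorems~\ref{main} and~\ref{precise}}\label{critsec}

\begin{lemma}\label{perron}
Let $H>0$. Suppose that for every $x\in\partial\Omega^*$ there is a solution $v_x\ge0$ in $\Omega^*$ that tends to $0$ at $x$ and has lower limit at least $H$ on the boundary component not containing $x$. Then $H$ is admissible.
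\end{lemma}

\begin{proof}
We use Perron's method~\cite[\S2.8]{GT}, which requires only the properties of $\mathcal M$ listed above. Call $v\in C(\Omega^*)$ a subfunction if it meets two conditions. In every closed disk in $\Omega^*$ it lies below the solution with the same boundary values. Its upper limits are at most $0$ on $\Gamma_0$ and at most $H$ on $\Gamma_1$.

The supremum $u$ of all subfunctions is a solution, and $0\le u\le H$. If $x\in\Gamma_0$, every subfunction lies below $v_x$, so $u\to0$ at $x$. If $x\in\Gamma_1$, then $H-v_x$ is a subfunction, so $u\to H$ at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
The first assertion is in Lemma~\ref{dictionary}. Assume that admissible heights exist.

\emph{Step 1: the set of heights.} If $H$ is admissible, so is every $H'\in(0,H)$. Indeed, apply Lemma~\ref{perron} with $v_x=u_H$ for $x\in\Gamma_0$ and $v_x=H-u_H$ for $x\in\Gamma_1$. By~\eqref{conseq}, the supremum $H^*$ of admissible heights satisfies $\pi(H^*)^2\le\abs{\Omega^*}$. The comparison principle gives
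\begin{equation}\label{lip}
\abs{u_H-u_{H'}}\le\abs{H-H'}\qquad\text{in }\Omega^* .
\end{equation}
Hence $u_H$ converges uniformly as $H\uparrow H^*$. The limit is a solution with boundary values $0$ and $H^*$, so $H^*$ is admissible.

\emph{Step 2: continuity.} By~\eqref{lip} and compactness, $u_H$ depends continuously on $H$ in $C^2_{\rm loc}$. Formula~\eqref{flux}, with $\gamma$ fixed, shows that $b$ is a continuous positive function of $H$. So is $\tau(H)=H/b$.

\emph{Step 3: monotonicity.} Let $h_j\colon C_{\tau_j}\to\Omega^*$ be the catenoidal mappings for two admissible heights $H_j=b_j\tau_j$. Apply~\eqref{support} in both directions and add:
\[
(b_2^2-b_1^2)(\tau_2-\tau_1)\ge0 .
\]
If $\tau_2>\tau_1$, then $b_2\ge b_1$, so $H_2>H_1$. If $\tau_2=\tau_1$, then equality holds in~\eqref{support}, and $h_1^{-1}\circ h_2$ is a rotation of the cylinder. In this case $b_1=b_2$ and $H_1=H_2$. Thus $\tau(H)$ is strictly increasing.

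\emph{Step 4: the lower endpoint.} As $H\downarrow0$, the modulus $\tau(H)$ decreases to some $\tau_0\ge m$, and $b\le H/m\to0$. By (I4) and Lemma~\ref{calib},
\[
\EE(\tau(H))\le2\abs{\Omega^*}+2\pi b^2\tau(H)\longrightarrow2\abs{\Omega^*}.
\]
By continuity $\EE(\tau_0)\le2\abs{\Omega^*}$, so $\tau_0=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Mod\Omega^*=\infty$, take $\tau^*=\infty$ and use (I1). Otherwise, (I1) covers $\Mod\Omega\le m$ and $\Mod\Omega=\infty$. Theorem~\ref{precise} covers the remaining values, with uniqueness supplied by Lemma~\ref{calib}. Finally, a minimal graph with constant boundary heights is either flat, with modulus $m$, or is carried onto the graph of some $u_H$ by a vertical translation and possibly a reflection.
\end{proof}

\section{Existence: Theorems~\ref{explicit} and~\ref{gain}(a)}\label{exsec}

Catenoids are classical barriers under an exterior disk condition; see~\cite{ER,ST} for graphs with boundary in parallel planes. Lemma~\ref{jensen} converts the resulting bound on the height into a bound on the modulus.

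\begin{proof}[Proof of Theorem~\ref{explicit}]
The hypothesis implies $m<\infty$. For $x\in\partial\Omega^*$ let $y$ be the center of the corresponding disk, and put
\[
v_x(w)=\rho\arcosh(\abs{w-y}/\rho).
\]
This is a solution in $\Omega^*$ that vanishes at $x$. The disk lies in the same component of $\C\setminus\Omega^*$ as $x$, so $\abs{w-y}\ge\rho+d$ on the other boundary component. By Lemma~\ref{perron},
\[
H^*\ge\rho\arcosh(1+d/\rho)=qr_* .
\]
Consider the catenoidal mapping of height $H^*$, for which $b=H^*/\tau^*$. By~\eqref{conseq},
\[
1\le\cosh a\le\frac{r_*\tau^*}{H^*}\le\frac{\tau^*}{q}.
\]
Hence $\tau^*\ge q$ and $\tanh a\le\sqrt{1-(q/\tau^*)^2}$. Now~\eqref{modineq} gives $e^m\le N(\tau^*)$, where
\[
N(\tau)=\cosh\tau+\sqrt{1-q^2/\tau^2}\,\sinh\tau
\]
is strictly increasing on $[q,\infty)$. Condition~\eqref{new} reads $N(\tau)\le e^m$, and therefore implies $\tau\le\tau^*$. Theorem~\ref{main} completes the proof.
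\end{proof}

Catenoids do not fit inside a general blunt body, so we build barriers from its exterior conformal mapping. The passage from a conformal mapping to a minimal graph used here is the Chaplygin transformation of gas dynamics~\cite{Be}.

\begin{lemma}\label{green}
Let $K$ be blunt, and let $\Psi\colon C_\infty\to\C\setminus K$ be conformal with $\Psi\to\infty$ as $t\to\infty$. Then $\inf\abs{\Psi'}>0$.
\end{lemma}

\begin{proof}
A blunt body has no corners, so $\partial K$ is $C^1$. Hence there is $r_0>0$ such that, for $x\in\partial K$ and $r\le r_0$, the circle $\abs{w-x}=r$ meets $\partial K$ in exactly two points $y_\pm(r)$, one on each side of $x$. If $L$ is the tangent at $x$, the part of this circle outside $K$ has angular measure
\[
\Theta(r)=\pi+\sum_\pm\arcsin\frac{\dist(y_\pm(r),L)}r .
\]
Since $dr\le\abs{dy_\pm}$, condition~\eqref{blunt} bounds $\int_0^{r_0}(\Theta(r)-\pi)\,dr/r$ uniformly in $x$.

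Let $g=t\circ\Psi^{-1}$ be Green's function of $\C\setminus K$. It vanishes on $\partial K$ and is bounded on bounded sets. The Carleman--Tsuji estimate~\cite[Theorem III.67]{Ts} says that, for $\abs{w-x}<r_0/4$, the harmonic measure at $w$ of $\{\abs{\,\cdot-x}=r_0\}$ in $B(x,r_0)\setminus K$ is at most
\[
C\exp\Big(-\pi\int_{2\abs{w-x}}^{r_0/2}\frac{dr}{r\Theta(r)}\Big).
\]
As $\pi/\Theta\ge1-(\Theta-\pi)/\pi$, it follows that $g(w)\le C'\abs{w-x}$ with $C'$ independent of $x$. Thus $g\le C'\dist(\cdot,K)$ near $K$. Harnack's inequality then bounds $\abs{\nabla g}$ near $K$. Also $\nabla g\to0$ at infinity. Since $\abs{\Psi'}=1/\abs{\nabla g}\circ\Psi$, the lemma follows.
\end{proof}

\begin{lemma}\label{barrier}
Let $K$ be blunt and $d>0$. There is $\eta>0$ such that for each $x\in\partial K$ some positive solution in $\C\setminus K$ tends to $0$ at $x$ and is at least $\eta$ wherever $\dist(\cdot,K)\ge d$.
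\end{lemma}

\begin{proof}
Choose $0<b<\inf\abs{\Psi'}$ and write $\Psi'=be^{s+i\alpha}$, so that $s>0$. The level curves of the exterior mapping of a convex body are convex, in the form $\re(\Psi''/\Psi')>0$~\cite[\S2.2]{Po}. Thus $s_t>0$.

At infinity $\Psi=ce^\zeta+c_0+c_1e^{-\zeta}+\cdots$ with $c\ne0$. So $\alpha$ increases by $2\pi$ over a period, and both $\Psi'$ and $1/\Psi'$ have mean zero on every circle. Because
\[
2e^{i\alpha}\cosh s=\Psi'/b+b/\overline{\Psi'},
\]
condition~\eqref{period} holds. Lemma~\ref{construct} provides $h$ and bodies $K_t$. These exhaust $\C$, since $s\to\infty$ uniformly as $t\to\infty$. Put $K_0=\bigcap K_t$. The function $v=bt\circ h^{-1}$ is a positive solution in $\C\setminus K_0$ and tends to $0$ at $\partial K_0$. It is bounded below by some $\eta>0$ where $\dist(\cdot,K_0)\ge d$.

It remains to fit a translate of $K_0$ inside $K$ at $x$. We have
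\[
(\Psi-h)_\theta=ib\,e^{i\alpha}\sinh s .
\]
So $(\Psi-h)(t,\cdot)$ bounds a convex body $K_t'$ and has outer normal $e^{i\alpha}$, as do $h(t,\cdot)$ and $\Psi(t,\cdot)$. Adding support functions, we see that the body $L_t$ bounded by $\Psi(t,\cdot)$ equals $K_t+K'_t$. As $x\in L_t$, there is $y_t$ with $x\in K_t+y_t\subset L_t$. The bodies $L_t$ decrease to $K$ as $t\downarrow0$, so a limit point $y$ of $y_t$ satisfies $x\in K_0+y\subset K$. The required solution is $v(\cdot-y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gain}(a)]
Let $d=\dist(\Gamma_0,\Gamma_1)$. The copy of $K$ through $x\in\partial\Omega^*$ has $x$ on its boundary, and its distance from the other boundary component is at least $d$. By Lemmas~\ref{barrier} and~\ref{perron}, the height $\eta$ is admissible. Theorem~\ref{precise} gives $\tau^*>m$.
\end{proof}

\section{Nonexistence: Theorem~\ref{gain}(b) and (c)}\label{nonsec}

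Nonconvex corners are known to obstruct the Dirichlet problem for equations of mean curvature type; see, for example,~\cite{LM}. Here the data are locally constant, and the obstruction comes from the inequality $\abs{h_\theta}\ge b$ in~\eqref{hopf}. In both proofs we assume $\tau^*>m$. We fix an admissible height $H$ and its catenoidal mapping $h\colon C_\tau\to\Omega^*$.

\begin{proof}[Proof of Theorem~\ref{gain}(b)]
After a rigid motion and a slight shrinking of the sector, we may assume that $0\in\partial\Omega^*$ and
\[
S=\{re^{i\varphi}\colon0<r\le r_0,\ \abs\varphi\le\beta\}\subset\Omega^*,\qquad\pi/2<\beta<\pi .
\]
Let $v$ be whichever of $u_H$ and $H-u_H$ tends to $0$ at the vertex. Then $v\circ h$ equals $b$ times the distance to one end of the cylinder.

Put $\kappa=\pi/(2\beta)<1$ and $\omega=r^\kappa\cos\kappa\varphi$. This function is harmonic, $\omega_r\ge0$ in $S$, and $\abs{\nabla\omega}^2=\kappa^2r^{2\kappa-2}$ decreases in $r$. Therefore
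\[
\mathcal M(\epsilon\omega)=-\tfrac12\epsilon^3\,\nabla\omega\cdot\nabla\abs{\nabla\omega}^2\ge0\qquad(\epsilon>0).
\]
For small $\epsilon$ we have $\epsilon\omega\le v$ on $\partial S$, and hence in $S$.

Fix $0<\nu<\beta-\pi/2$ and consider the independent linear forms $\ell_\pm(w)=\re(e^{\mp i\nu}w)$. If $\abs w\le r_0$ and $\ell_\pm(w)>0$, then $\abs{\arg w}<\pi/2+\nu<\beta$, so $v(w)\ge c\abs w^\kappa$ with a fixed $c>0$. Consequently
\begin{equation}\label{onesided}
\ell_\pm(w)\le Cv(w)^{1/\kappa}\qquad\text{for all }w\in\Omega^*,\ \abs w\le r_0 .
\end{equation}

For small $r>0$ let $\zeta_r=h^{-1}(r)$ and $\delta=v(r)/b$, so that $\delta\to0$ as $r\to0$. The mapping $h$ is bounded and harmonic in the disk $B(\zeta_r,\delta)$ of the strip. Thus $\abs{Dh}\le C/\delta$ in $B(\zeta_r,\delta/2)$. So there is $\eta\in(0,1/2)$, independent of small $r$, such that $\abs h\le r_0$ in $B(\zeta_r,\eta\delta)$.

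In this disk $v\circ h\le2b\delta$. By~\eqref{onesided} the harmonic functions $C'\delta^{1/\kappa}-\ell_\pm\circ h$ are nonnegative there. At the center they are at most $C'\delta^{1/\kappa}$, because $\ell_\pm(r)>0$. Harnack's inequality yields
\[
\abs{\nabla(\ell_\pm\circ h)(\zeta_r)}\le2C'\eta^{-1}\delta^{1/\kappa-1}\longrightarrow0 .
\]
Hence $Dh(\zeta_r)\to0$, contradicting $\abs{h_\theta}\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gain}(c)]
A $W^{1,2}$-homeomorphism between Lipschitz domains extends continuously to the closure, and its boundary mapping is monotone; see~\cite{IOt} and~\cite[\S2]{IO}. Apply this to $h$ on $C_{\tau/2}$. We get $h(i\theta)=\gamma(\sigma(\theta))$, where $\gamma$ is a periodic arclength parametrization of $\partial K$ and $\sigma$ is continuous and nondecreasing. By Fatou's theorem on derivatives of Poisson integrals, $h_\theta(t,\theta)\to(\gamma\circ\sigma)'(\theta)$ as $t\to0$ for almost every $\theta$. Thus $\sigma'\ge b$ almost everywhere, and
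\begin{equation}\label{speed}
\abs{\sigma(\theta+\xi)-\sigma(\theta)}\ge b\abs\xi .
\end{equation}

Fix $x\in\partial K$ and a supporting line $L$ at $x$, with outer unit normal $\mathbf n$. Below, $C$ and $\delta$ are independent of $x$ and $L$. Put
\[
\ell(w)=\re(\bar{\mathbf n}(w-x)),\qquad y(\theta)=-\ell(h(i\theta))=\dist(h(i\theta),L).
\]
The maximum principle in the strip gives
\begin{equation}\label{poisson}
\ell(h(t+i\theta))\le\frac t\tau\diam\Omega^*-\frac1{2\tau}\int_\R\frac{\sin(\pi t/\tau)\,y(\theta+\xi)}{\cosh(\pi\xi/\tau)-\cos(\pi t/\tau)}\,d\xi .
\end{equation}
For large $j$ the points $x+\mathbf n/j$ lie in $\Omega^*$, and $\ell$ is positive at them. A subsequence of their preimages converges to a point $i\theta_0$ with $h(i\theta_0)=x$. Evaluate~\eqref{poisson} at these preimages, divide by $t$, and apply Fatou's lemma. The result is
\begin{equation}\label{dini}
\int_{-1}^1\frac{y(\theta_0+\xi)}{\xi^2}\,d\xi\le C .
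\end{equation}

Let $f(l)=\dist(\gamma(\sigma(\theta_0)+l),L)$, and let $W$ be the least width of $K$. By convexity, $f$ is nondecreasing in $\abs l$ on each of $[-W,0]$ and $[0,W]$. By uniform continuity there is $\delta\in(0,1)$ such that $\abs{\sigma(\theta_0+\xi)-\sigma(\theta_0)}\le W$ for $\abs\xi\le\delta$. For these $\xi$, inequality~\eqref{speed} gives $f(b\xi)\le y(\theta_0+\xi)$. So~\eqref{dini} implies
\[
\int_{-b\delta}^{b\delta}\frac{f(l)}{l^2}\,dl\le C .
\]
On the boundary of a convex body, chords are comparable to the shorter arcs they subtend. Hence the part of the integral~\eqref{blunt} with $\abs l\le b\delta$ is uniformly bounded. So is the rest, where $\abs{y-x}$ is bounded below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{piecewise}]
If some interior angle exceeds $\pi$, Theorem~\ref{gain}(b) applies. This is the case at every extreme point of the convex hull of a polygonal hole.

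Otherwise, merge the arcs that meet at angle $\pi$, and extend each remaining arc slightly as a $C^{1,\mu}$ arc. Near each point of an original arc, $\Omega^*$ lies on one side of the extension. By compactness there are $M$ and $r_0$ such that, in suitable orthonormal coordinates centered at any boundary point, $\Omega^*$ misses the set $\{Y\le-M\abs X^{1+\mu}\}\cap B(0,r_0)$. The body
\[
\{\abs X^{1+\mu}+\abs{Y+\lambda}^{1+\mu}\le\lambda^{1+\mu}\}
\]
is blunt, contains the origin, and satisfies $Y\le-\lambda^{-\mu}\abs X^{1+\mu}/(1+\mu)$. For small $\lambda$ it lies in the above set, and Theorem~\ref{gain}(a) applies.
\end{proof}

\section{Two conjectures: Theorem~\ref{false}}\label{conjsec}

\begin{proof}[Proof of Theorem~\ref{false}(a)]
Choose $\epsilon>0$ with $2\epsilon\cosh2\tau<1$. Let $b=1$ and $s+i\alpha=\zeta+\epsilon\sinh2\zeta$, so that
\[
s=t+\epsilon\sinh2t\cos2\theta,\qquad s_t=1+2\epsilon\cosh2t\cos2\theta .
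\]
Then $s_t>0$ for $0\le t\le\tau$, and $s>0$ for $0<t\le\tau$. The substitution $\theta\mapsto\theta+\pi$ changes the sign of $e^{i\alpha}\cosh s$, which gives~\eqref{period}.

Lemma~\ref{construct} produces a catenoidal mapping of $C_\tau$ onto the domain $\Omega^*$ between the analytic convex curves $h(0,\cdot)$ and $h(\tau,\cdot)$. It is energy-minimal by Lemma~\ref{calib}. Here $a=0$ and $s$ depends on $\theta$, so Lemma~\ref{jensen} gives $\Mod\Omega^*<\log\cosh\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}(b)]
Let $\DD$ be the unit disk, and fix a set $P$ of $k-1\ge2$ points in $\frac12\DD$. Let $P_\epsilon$ be the union of the closed disks of radius $\epsilon$ centered at these points. We claim that
\[
\Omega_\epsilon=\DD\setminus P_\epsilon\quad\text{and}\quad\Omega^*_\epsilon=2\DD\setminus P_\epsilon
\]
have the required property for all small $\epsilon$.

Suppose instead that minimizers $h_n\colon\Omega_{\epsilon_n}\to\Omega^*_{\epsilon_n}$ exist for a sequence $\epsilon_n\to0$. Their energies are bounded, by comparison with a fixed bi-Lipschitz diffeomorphism $\DD\to2\DD$ that is the identity on $\frac34\DD$. The $h_n$ are harmonic and bounded. A subsequence converges locally uniformly in $\DD\setminus P$, and the limit $h$ extends harmonically to $\DD$.

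\emph{The limit permutes $P$.} Let $p\in P$, let $\eta$ be small, and suppose $\epsilon_n<\eta^2$. By the Courant--Lebesgue lemma, some circle $\abs{z-p}=r$ with $\eta^2<r<\eta$ has image of length at most $C(\log1/\eta)^{-1/2}$. This image separates one boundary component of $\Omega^*_{\epsilon_n}$ from the others. It is too short to enclose two points of $P$, so it encloses exactly one hole, and the part of $\Omega_{\epsilon_n}$ inside the circle is mapped inside it.

Thus $h_n$ permutes the holes and takes the outer circle to the outer circle. Pass to a subsequence on which the permutation $p\mapsto p'$ is fixed. Then
\[
\abs{h_n-p'}\le C(\log1/\eta)^{-1/2}\qquad\text{for }\epsilon_n<\abs{z-p}<\eta^2 .
\]
Letting $n\to\infty$ and then $\eta\to0$, we obtain $h(p)=p'$. In particular, $h$ is not constant.

\emph{The limit is conformal.} By (I2), the holomorphic functions $z^2(h_n)_z\overline{(h_n)_{\bar z}}$ are real on $\partial\DD$, and so extend by reflection to $A(3/4,4/3)$. They converge uniformly on the circles of radii $7/8$ and $8/7$, hence also between them. Therefore $z^2h_z\overline{h_{\bar z}}$ is holomorphic near $\overline\DD$, real on $\partial\DD$, and zero at the origin. It vanishes identically. Since $J_h\ge0$, the mapping $h$ is holomorphic. As a nonconstant holomorphic limit of injective mappings, it is univalent by the usual degree argument.

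\emph{The limit maps onto $2\DD$.} The $h_n$ converge weakly in $W^{1,2}(A(3/4,1))$, and their traces on $\partial\DD$ have modulus $2$. The trace operator into $L^2(\partial\DD)$ is compact, so $\abs h=2$ almost everywhere on $\partial\DD$. Compose $h/2$ with an automorphism of $\DD$ to get a univalent function $\sum_{j\ge1}a_jz^j$ with unimodular boundary values. Then $\sum\abs{a_j}^2=1$, while the area of the image gives $\sum j\abs{a_j}^2\le1$. So $a_j=0$ for $j\ge2$, and $h/2$ is an automorphism of $\DD$.

It follows that $P=h(P)$ has the same hyperbolic diameter in $\DD$ as in $2\DD$. This contradicts the Schwarz lemma for the inclusion $\DD\subset2\DD$.
\end{proof}

\section{Open questions}

Theorem~\ref{main} applies to all targets, but Theorem~\ref{gain} decides whether $\tau^*>\Mod\Omega^*$ only in certain classes.

\begin{question}
Is there a geometric characterization of all bounded doubly connected domains with $\tau^*(\Omega^*)>\Mod\Omega^*$?
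\end{question}

By Theorem~\ref{gain}(b), the least critical modulus among targets of modulus $m$ is $m$ itself. The supremum is finite by~\cite[Theorem 2.4]{IKKO}, and Theorem~\ref{false}(a) shows that it is not given by the Nitsche value $\arcosh e^m$.

\begin{question}
What is $\sup\{\tau^*(\Omega^*)\colon\Mod\Omega^*=m\}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Deformations of annuli with smallest mean distortion}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 899--921.

\bibitem{Be} L. Bers, \emph{Mathematical aspects of subsonic and transonic gas dynamics}, Wiley, 1958.

\bibitem{ER} N. do Esp\'irito-Santo and J. Ripoll, \emph{Some existence and nonexistence theorems for compact graphs of constant mean curvature with boundary in parallel planes}, J. Geom. Anal. \textbf{11} (2001).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

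\bibitem{HR} L. Hauswirth and R. Rodiac, \emph{Harmonic maps with prescribed degrees on the boundary of an annulus and bifurcation of catenoids}, arXiv:1503.03648.

\bibitem{IKKO} T. Iwaniec, N.-T. Koh, L. V. Kovalev and J. Onninen, \emph{Existence of energy-minimal diffeomorphisms between doubly connected domains}, Invent. Math. \textbf{186} (2011), 667--707; arXiv:1008.0652.

\bibitem{IKO} T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{Doubly connected minimal surfaces and extremal harmonic mappings}, J. Geom. Anal. \textbf{22} (2012), 726--762.

\bibitem{IOt} T. Iwaniec and J. Onninen, \emph{Deformations of finite conformal energy: boundary behavior and limit theorems}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5605--5648.

\bibitem{IO} T. Iwaniec and J. Onninen, \emph{Mappings of least Dirichlet energy and their Hopf differentials}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 401--453; arXiv:1202.1017.

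\bibitem{Ka} D. Kalaj, \emph{Energy-minimal diffeomorphisms between doubly connected Riemann surfaces}, Calc. Var. Partial Differential Equations \textbf{51} (2014); arXiv:1108.0773.

\bibitem{KL} D. Kalaj and B. Lamel, \emph{Minimisers and Kellogg's theorem}, arXiv:1908.10106.

\bibitem{KLZ} D. Kalaj, J. Liu and J.-F. Zhu, \emph{On an Iwaniec--Kovalev--Onninen conjecture for harmonic quasiconformal annulus mappings}, arXiv:2609.29795.

\bibitem{LM} K. Lancaster and J. Melin, \emph{On the relationship of continuity and boundary regularity in PMC Dirichlet problems}, arXiv:1410.4181.

\bibitem{Po} Ch. Pommerenke, \emph{Univalent functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem{ST} R. Sa Earp and E. Toubiana, \emph{An asymptotic theorem for minimal surfaces and existence results for minimal graphs in $\mathbb H^2\times\R$}, arXiv:0712.2972.

\bibitem{Ts} M. Tsuji, \emph{Potential theory in modern function theory}, Maruzen, 1959.

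\end{thebibliography}

\end{document}
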